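\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\II}{I\!I}

\title{A corrected Frenkel bound for $E_{10}$ and other\\ hyperbolic Kac--Moody Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
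\maketitle

\begin{abstract}
Frenkel conjectured that a root of norm $2-2N$ in a symmetric hyperbolic Kac--Moody algebra of rank $n+2$ has multiplicity at most the coefficient of $x^N$ in $\prod_{k\ge1}(1-x^k)^{-n}$. This was recently proved for $A_1^{++}$, and it is false for $E_{10}$. We prove a corrected form of the conjecture for all roots of all symmetric hyperbolic algebras of rank $3,4,5,6,8$ and $10$. With $m=24/n-1$, the correction is the factor $\prod_{k\ge2}(1-x^{mk})^{-1}$, together with a lower-order term for roots divisible by $m$ in the weight lattice. For $E_{10}$ the bound is attained by the counterexample of Kac, Moody and Wakimoto, and in every norm down to $-10$. It is exponentially smaller than Borcherds' bound of 1986. The proof rests on a vertex operator realization of these algebras built from cyclic orbifolds of the Leech lattice. With the Monster in place of the Leech lattice, it bounds root multiplicities in rank two by McKay--Thompson series.
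\end{abstract}

\paragraph*{AI disclosure}
This manuscript was written by an AI system. The proofs use no computer calculation and have not been formally verified.

\tableofcontents

\section{Introduction}\label{sec:main}
The root multiplicities of finite and affine Kac--Moody Lie algebras are small and completely known. In hyperbolic type they grow exponentially. Any one of them can be computed by recursion, but effective bounds valid for all roots are scarce \cite[Open problem 2]{CFL}. The central example is $E_{10}$, which contains every simply-laced hyperbolic algebra \cite{Vis} and has been proposed as a symmetry of M-theory \cite{DHN}.

Throughout, we write
\[
 P(x)=\prod_{k\ge1}(1-x^k)^{-1},\qquad p_n(N)=[x^N]P(x)^n,\qquad
 C_\ell(x)=\prod_{k=2}^{\ell}(1-x^k)^{-1}.
\]
Here $1\le\ell\le\infty$ and $C_1=1$. To a root $\alpha$ we attach the integer $N=1-(\alpha,\alpha)/2$. Frenkel \cite{F85} conjectured that in a symmetric hyperbolic algebra $g$ of rank $n+2$,
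\begin{equation}\label{eq:frenkel}
 \dim g_\alpha\le p_n(N).
\end{equation}

The conjecture comes from string theory. The lattice vertex algebra realizes $g_\alpha$ inside a space of physical states, and $p_n(N)$ counts the transverse ones. In dimension $26$ the no-ghost theorem \cite{Brower,GT} removes all the others. In lower dimension there are longitudinal states as well. Borcherds \cite{Bo86} counted both kinds and obtained
\begin{equation}\label{eq:borcherds}
 \dim g_\alpha\le[x^N]\,P(x)^nC_\infty(x).
\end{equation}
The longitudinal factor $C_\infty(x)$ makes this exponentially larger than \eqref{eq:frenkel}. As far as we know, it has remained the best general bound for $E_{10}$.

Some longitudinal correction is necessary. For the overextended algebras $X_n^{++}$, equality holds in \eqref{eq:frenkel} at level one \cite{FF,KMW}. At level two, Kac, Moody and Wakimoto \cite{KMW} found a root of $E_{10}=E_8^{++}$ with $N=4$ and multiplicity $727=p_8(4)+1$. The inequality also fails for $E_6^{++}$ \cite{Niemann}, while computations support it for $A_n^{++}$ and $D_n^{++}$ \cite[Section 7]{CFL}. What is striking in the tables is how small the failures are. At the root just mentioned, \eqref{eq:borcherds} allows $54$ longitudinal states, and the actual excess is one.

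Niemann \cite{Niemann} obtained other bounds from automorphic forms. For a prime $m$ with $n(m+1)=24$, he studied a generalized Kac--Moody algebra of rank $2n+2$ whose multiplicities are governed by $P(x)^nP(x^m)^n$. The resulting bounds are close to \eqref{eq:frenkel} in small rank, but asymptotically weaker than \eqref{eq:borcherds} in ranks $8$ and $10$. These algebras were later constructed from vertex algebras, by H\"ohn and Scheithauer \cite{HS} for $m=2$ and by M\"oller \cite{Moller} in general.

Recently Legros \cite{Legros} proved \eqref{eq:frenkel} for $A_1^{++}$. His argument combines parabolic homology and analytic estimates with a large computer verification, and it is specific to that algebra. It leaves open what should replace \eqref{eq:frenkel} for $E_{10}$, and why \eqref{eq:frenkel} is so nearly true there.

Our answer is that the longitudinal factor $C_\infty(x)$ can be replaced by $C_\infty(x^m)$, for the following values:
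\begin{equation}\label{eq:pairs}
\begin{array}{c|cccccc}
 \text{rank } n+2&3&4&5&6&8&10\\ \hline
 m=24/n-1&23&11&7&5&3&2
\end{array}
\end{equation}
Moreover, at level $\ell$ only $\ell-1$ longitudinal modes are needed.

To state this, let $g=g(A)$ have rank $r$, root lattice $Q$ and simple roots $\alpha_i$. Let $\alpha=\sum d_i\alpha_i$ be a positive root. If $r\ge3$, we call a coefficient $\ell=d_j\ge1$ a \emph{level} of $\alpha$ provided that $(\alpha,\alpha_i)\ne0$ for some $i\ne j$. The usual level of a root of $X_n^{++}$ qualifies whenever it is positive. In every rank we also count $\ell=\infty$ as a level of every positive root. Put $\varepsilon(\alpha)=1$ if $m$ divides $(\alpha,\alpha_i)$ for all $i$, and $\varepsilon(\alpha)=0$ otherwise.

\begin{theorem}[Corrected Frenkel inequality]\label{thm:main}
Let $(n,m)$ be as in \eqref{eq:pairs}, and let $g$ be a symmetric hyperbolic Kac--Moody algebra of rank $n+2$. For every positive root $\alpha$ and every level $\ell$ of $\alpha$,
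\begin{equation}\label{eq:main}
 \dim g_\alpha\le[x^N]\;C_\ell(x^m)\Bigl(P(x)^n+\varepsilon(\alpha)\,x^{1-m}P(x^{m^2})^n\Bigr).
\end{equation}
If $m$ is odd, the same holds for every symmetric generalized Cartan matrix $A$ of rank $n+2$, hyperbolic or not, such that $-\det A$ is a nonzero square modulo $m$.
\end{theorem}

This covers $18$ of the $23$ symmetric hyperbolic algebras of rank at least three. For $E_{10}$ it takes the following form.

\begin{corollary}\label{cor:E10}
For every root $\alpha\notin2Q$ of $E_{10}$, $\dim g_\alpha$ is at most the coefficient of $x^N$ in
\[
 \prod_{k\ge1}\frac1{(1-x^k)^8}\prod_{k\ge2}\frac1{1-x^{2k}}
 =1+8x+44x^2+192x^3+727x^4+2472x^5+7749x^6+\cdots.
\]
For each $N\le6$ there is such a root for which equality holds.
\end{corollary}

Thus the correction begins with $x^{2m}$, and for $E_{10}$ this first term is exactly the counterexample of \cite{KMW}. The same proof gives two further results. The first holds in all ranks.

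\begin{theorem}\label{thm:allranks}
Let $A$ be a nonsingular symmetric generalized Cartan matrix of rank $r\ge3$. For every positive root $\alpha$ and every level $\ell$ of $\alpha$,
\[
 \dim g_\alpha\le[x^N]\,P(x)^{r-2}C_\ell(x).
\]
In particular, Frenkel's inequality holds for every root that has $1$ as a level.
\end{theorem}

The second concerns rank two, where \eqref{eq:frenkel} fails for all roots of negative norm. Bounds of a combinatorial kind are known there \cite{KLL,Tingley}; ours is in terms of the norm.

\begin{theorem}\label{thm:ranktwo}
Let $A=\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$ with $a\ge3$. Let $m$ be an odd prime dividing the order of the Monster, such that $a^2-4$ is a nonzero square modulo $m$. Let $T(x)=x^{-1}+O(x)$ be the McKay--Thompson series of the class $mA$. Then every positive root satisfies
\[
 \dim g_\alpha\le[x^{N-1}]\;C_\infty(x^m)\bigl(T(x)+\varepsilon(\alpha)T(x^m)\bigr).
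\]
\end{theorem}

We do not remove the correction factor for $A_n^{++}$ or $D_n^{++}$. So \eqref{eq:frenkel} is not proved here for all roots of these algebras, and for $A_1^{++}$ the theorem of Legros is sharper than ours. In ranks $7$ and $9$ we obtain only Theorem \ref{thm:allranks}.

The idea of the proof is to change the vertex operator realization of $g$. Usually $e_i$ is the vertex operator of momentum $\alpha_i$. We use the momentum $\alpha_i/\sqrt m$ instead, and supply the missing conformal weight $1-1/m$ by a field from an orbifold. One unit of conformal weight then corresponds to $m$ units of $N$. The longitudinal modes become $m$ times as expensive, while the orbifold reproduces the full transverse count $P(x)^n$.

Splitting a current into a boson and a second field goes back to $Z$-algebras and parafermions \cite{LW,Gepner}. The orbifolds and their characters are taken from Lam \cite{Lam} and M\"oller \cite{Moller}. The count of primary states follows \cite{Brower,GT,Bo86}, and our use of symmetric polynomials is modelled on \cite{FS}. What is new is to combine the orbifolds directly with the root lattice of $g$, outside the critical dimension, and to cut down the count using the level. This discards the factor $P(x^m)^n$ in Niemann's series at the price of $C_\ell(x^m)$. The argument has four steps.

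\begin{proposition}\label{prop:architecture}
The following statements, made precise in the sections indicated, together prove Theorems \ref{thm:main}, \ref{thm:allranks} and \ref{thm:ranktwo}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item (Section \ref{sec:orbifold}) For each of the above values of $m$, and for $m=1$, there is a vertex operator algebra $W$ whose irreducible modules form a group $D$ and have explicit characters.
\item (Section \ref{sec:realization}) A compatible map $Q\to D$ yields a vertex algebra $V$ in which the Chevalley relations of $g$ hold.
\item (Section \ref{sec:longitudinal}) Brackets of the $e_i$ lie in a space of primary vectors of $V$ whose character can be computed exactly.
\item (Section \ref{sec:remainder}) A compatible map exists in every case of the three theorems.
\end{enumerate}
\end{proposition}

Section \ref{sec:sharp} compares the bound with known multiplicities and proves Corollary \ref{cor:E10}.

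\section{Root geometry and levels}\label{sec:geometry}

\subsection{Basic definitions and conventions}
Let $A$ be a symmetric generalized Cartan matrix of rank $r\ge2$ with $\det A\ne0$. The root lattice $Q=\bigoplus\Z\alpha_i$ carries the form $(\alpha_i,\alpha_j)=A_{ij}$. We use this form to identify the Cartan subalgebra with $\hh=Q\otimes\C$. Define $\varpi_j\in\hh$ by $(\varpi_j,\alpha_i)=\delta_{ij}$.

Let $\tilde g$ be the Lie algebra generated by $\hh$ and elements $e_i,f_i$, subject to
\begin{equation}\label{eq:chevalley}
 [a,b]=0,\quad [a,e_i]=(a,\alpha_i)e_i,\quad [a,f_i]=-(a,\alpha_i)f_i,\quad [e_i,f_j]=\delta_{ij}\alpha_i
\end{equation}
for $a,b\in\hh$. It has a largest ideal meeting $\hh$ trivially, and the quotient by that ideal is $g=g(A)$ \cite[Theorem 1.2]{Kac}. Opposite roots have equal multiplicities, so we only consider positive roots. The next lemma spares us from checking the Serre relations.

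\begin{lemma}\label{lem:quotient}
Let $\mathfrak a$ be a Lie algebra containing $\hh$ and elements $e_i,f_i$ that satisfy \eqref{eq:chevalley}. For a positive root $\alpha$, the brackets
\begin{equation}\label{eq:brackets}
 [e_{i_1},[e_{i_2},\dots,[e_{i_{s-1}},e_{i_s}]\dots]],\qquad \alpha_{i_1}+\dots+\alpha_{i_s}=\alpha,
\end{equation}
span a subspace of $\mathfrak a$ of dimension at least $\dim g_\alpha$.
\end{lemma}
\begin{proof}
The kernel of $\tilde g\to\mathfrak a$ meets $\hh$ trivially, so it lies in the kernel of $\tilde g\to g$. Hence the image of $\tilde g$ in $\mathfrak a$ maps onto $g$. The brackets \eqref{eq:brackets} span $g_\alpha$.
\end{proof}

\subsection{Levels and null vectors}
The definition of a level is designed to provide the following vector, which need not be real.

\begin{lemma}\label{lem:null}
Let $\ell$ be a level of a positive root $\alpha$. There is $\nu\in\hh$ with $(\nu,\nu)=0$ and $(\nu,\alpha)\ne0$. If $\ell=d_j$ is finite, we may also require $(\nu,\varpi_j)=0$.
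\end{lemma}
\begin{proof}
A nondegenerate complex quadratic space of dimension at least two is spanned by its null vectors. This settles the case $\ell=\infty$.

Let $\ell=d_j$. If $\varpi_j$ is null, take $\nu=\varpi_j$, for which $(\nu,\alpha)=\ell\ne0$. Otherwise $\varpi_j^\perp$ is nondegenerate of dimension $r-1\ge2$. It is spanned by the $\alpha_i$ with $i\ne j$, so it is not orthogonal to $\alpha$. Hence one of its null vectors is not orthogonal to $\alpha$.
\end{proof}

\section{The orbifold modules}\label{sec:orbifold}

\subsection{Dressings}
A vertex operator algebra is \emph{strongly rational} if it is simple, rational, $C_2$-cofinite, self-contragredient and of CFT type. Suppose that $W$ is strongly rational and that all its irreducible modules are simple currents. They are then labelled $W(\gamma)$ by a finite abelian group $D$, with
\[
 W(0)=W,\qquad W(\gamma)\boxtimes W(\gamma')\cong W(\gamma+\gamma'),
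\]
and $W(-\gamma)$ is contragredient to $W(\gamma)$. The conformal weights of $W(\gamma)$ lie in one class $\theta(\gamma)\in\mathbb Q/\Z$. We write $\ch M(q)=\sum_h\dim M_h\,q^h$, with no central charge shift.

\begin{definition}\label{def:dressing}
Let $m$ be $1$ or a prime. We call such a $W$ a \emph{dressing of order $m$} if $\theta$ is a nondegenerate quadratic form, $mD=0$, $W_1=0$, and there are power series $F,G$ with $F(0)=1$ such that, for all $\gamma\in D$,
\begin{equation}\label{eq:character}
 \ch W(\gamma)(x^m)=\bigl(x^{m-1}F(x)\bigr)_\gamma+\delta_{\gamma,0}\,G(x^m).
\end{equation}
Here $(\cdot)_\gamma$ keeps the terms $x^k$ with $k/m\in\theta(\gamma)$.
\end{definition}

The trivial algebra $W=\C$ is a dressing of order $1$, with $F=1$ and $G=0$. The following is immediate from \eqref{eq:character}.

\begin{lemma}\label{lem:low}
If $\gamma\ne0$, all weights of $W(\gamma)$ are at least $1-1/m$. If $\theta(\gamma)=-1/m+\Z$, the lowest weight of $W(\gamma)$ is exactly $1-1/m$, and its weight space is one-dimensional.
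\end{lemma}

\subsection{The Leech lattice}
Let $(n,m)$ be as in \eqref{eq:pairs}. The group $M_{23}$ acts on the Leech lattice $\Lambda$ and contains an element $\sigma$ of cycle shape $1^nm^n$. The fixed lattice $\Lambda^\sigma$ has rank $2n$, level $m$ and discriminant group $(\Z/m)^n$. Let $\Lambda_\sigma$ be its orthogonal complement. Let $W$ be the subalgebra of the lattice vertex operator algebra $V_{\Lambda_\sigma}$ fixed by a lift of $\sigma$. We use the following published result; see \cite[Section 3]{Moller}, which takes the fusion rules from \cite{Lam}.

\begin{theorem}[Lam, M\"oller]\label{thm:moller}
The algebra $W$ is strongly rational of central charge $24-2n$, and all its irreducible modules are simple currents. The quadratic space $(D,-\theta)$ is isometric to the discriminant form of $\Lambda^\sigma\oplus\II_{1,1}(m)$. Put $q=e^{2\pi i\tau}$ and $f(\tau)=\eta(\tau)^{-n}\eta(m\tau)^{-n}$. Then
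\[
 \frac{q^{-(24-2n)/24}\ch W(\gamma)(q)}{\eta(\tau)^{2n}}=f_\gamma(\tau)+\delta_{\gamma,0}f(\tau),
\]
where $f_\gamma$ is the sum of the terms of $f(\tau/m)$ whose exponents lie in $\theta(\gamma)$.
\end{theorem}

With $q=x^m$ we have $f(\tau/m)=x^{-1}P(x)^nP(q)^n$ and $f(\tau)=q^{-1}P(q)^nP(q^m)^n$. Therefore \eqref{eq:character} holds with
\begin{equation}\label{eq:leech}
 F(x)=\frac{P(x)^n}{P(x^m)^n},\qquad G(q)=\frac{P(q^m)^n}{P(q)^n}.
\end{equation}
The two terms of \eqref{eq:character} contribute $n$ and $-n$ to $\dim W_1$, so $W_1=0$. Thus $W$ is a dressing of order $m$.

We also need the isometry type of $D$. The function $\phi=-m\theta$ is a nondegenerate quadratic form on $D\cong\F_m^{\,n+2}$ with values in $\F_m$. By its determinant we mean that of the bilinear form $\phi(u+v)-\phi(u)-\phi(v)$.

\begin{lemma}\label{lem:type}
If $m$ is odd, the determinant of $\phi$ is $-1$ times a square. If $m=2$, then $\phi$ is a sum of five hyperbolic planes.
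\end{lemma}
\begin{proof}
The lattice $\Lambda^\sigma\oplus\II_{1,1}(m)$ has signature $(2n+1,1)$. By Milgram's formula,
\[
 |D|^{-1/2}\sum_{\gamma\in D}e^{2\pi i\phi(\gamma)/m}=i^{\,n}.
\]
For $m=2$ the right side is $1$, which characterizes the split form.

For odd $m$, let $d$ be the determinant. After diagonalizing, the left side is a product of quadratic Gauss sums and equals $\bigl(\frac{2^nd}{m}\bigr)\epsilon^{\,n+2}$. Here $\epsilon=1$ for $m=5$, and $\epsilon=i$ for $m=3,7,11,23$. In each case $2^n$ is a square modulo $m$. Hence $\bigl(\frac dm\bigr)=1$ for $m=5$ and $\bigl(\frac dm\bigr)=-1$ otherwise. In all cases this is $\bigl(\frac{-1}m\bigr)$.
\end{proof}

\subsection{The Monster}
Let $\sigma$ be an element of the Monster in the class $mA$, with $m$ prime, and let $W=(V^\natural)^\sigma$. These orbifolds also underlie Carnahan's monstrous Lie algebras \cite{Carnahan}. The McKay--Thompson series $T$ of $\sigma$ has rational coefficients, so it is shared by all nontrivial powers of $\sigma$. As a function of $\tau$, it is invariant under $\Gamma_0(m)$ and under $\tau\mapsto-1/(m\tau)$ \cite{CN,Bo92}.

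By the cyclic orbifold theory of \cite[Section 5]{EMS}, the $\sigma^i$-twisted module with $i\not\equiv0$ has modular character $T(-1/\tau)=T(\tau/m)$. Its lowest weight $1-1/m$ lies in $\frac1m\Z$. The same theory then shows that $W$ is strongly rational, that its irreducible modules are simple currents, and that
\[
 D=\F_m^2,\qquad \theta(i,j)=ij/m.
\]
The modules $W(i,j)$ are the eigenspaces of $\sigma$ on the $\sigma^i$-twisted module.

For $i\ne0$, the module $W(i,j)$ is therefore the part of the twisted module with weights in $ij/m+\Z$. For $i=0$ its modular character is $(J-T)/m+\delta_{j,0}T$, where $J=q^{-1}+O(q)$ is the character of $V^\natural$. Taking the trace of $T$ from $\Gamma_0(m)$ to $\mathrm{SL}_2(\Z)$ gives
\[
 J(\tau)=T(\tau)+\sum_{k=0}^{m-1}T\Bigl(\frac{\tau+k}m\Bigr).
\]
So $(J-T)/m$ is the part of $T(\tau/m)$ with integral exponents. Since $V^\natural_1=0$, we conclude that $W$ is a dressing of order $m$. Viewing $T$ as a Laurent series again, we have
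\begin{equation}\label{eq:monster}
 F(x)=xT(x),\qquad G(q)=qT(q).
\end{equation}

\section{The vertex operator realization}\label{sec:realization}
Fix a dressing $W$ of order $m$.

\begin{definition}\label{def:compatible}
A homomorphism $\iota:Q\to D$ is \emph{compatible} if
\begin{enumerate}[label=(\alph*)]
\item $\theta(\iota\beta)=-(\beta,\beta)/2m+\Z$ for all $\beta\in Q$;
\item $\iota\alpha_i\ne\iota\alpha_j$ whenever $2-A_{ij}=m$.
\end{enumerate}
\end{definition}

Polarizing (a) shows that
\begin{equation}\label{eq:kernel}
 \iota\kappa=0\quad\Longrightarrow\quad(\kappa,Q)\subseteq m\Z.
\end{equation}
For the rest of this section and the next, $\iota$ is a compatible map.

\subsection{The vertex algebra}
We use the Heisenberg algebra of $\hh$ in the normalization
\[
 [a(k),b(s)]=mk\,(a,b)\,\delta_{k+s,0}.
\]
Let $\pi_\beta$ be the Fock module on which $a(0)$ acts by $(a,\beta)$. Its lowest weight vector $e^\beta$ has weight $(\beta,\beta)/2m$. Put
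\[
 V=\bigoplus_{\beta\in Q}V_\beta,\qquad V_\beta=W(\iota\beta)\otimes\pi_\beta.
\]
By (a), all weights of $V$ are integers. Each $V_\beta$ has finite-dimensional weight spaces, and its weights are bounded below.

\begin{proposition}\label{prop:V}
The space $V$ is a $Q$-graded conformal vertex algebra extending $W\otimes\pi_0$. Its product on $V_\beta\times V_{\beta'}$ is the tensor product of a nonzero intertwining operator for $W$ and a nonzero intertwining operator for $\pi_0$.
\end{proposition}
\begin{proof}
This is the simple current construction of \cite[Proposition 3.1]{Moller}, applied to a different lattice. For $m=1$ it is the lattice vertex algebra of $Q$, so let $m>1$.

By Lemma \ref{lem:low}, every $W(\gamma)$ with $\gamma\ne0$ has positive weights. By \cite[Section 4]{EMS}, the sum $\bigoplus_\gamma W(\gamma)$, with nonzero intertwining operators, is then an abelian intertwining algebra whose quadratic form is $-\theta$.

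Let $K=\ker\iota$, which has finite index in $Q$. For the form $(\,,)/m$, the lattice $K$ is even by (a), and $Q$ lies in its dual by \eqref{eq:kernel}. By \cite{DL}, the sum $\bigoplus_{\beta\in Q}\pi_\beta$ is an abelian intertwining algebra graded by $Q/K$, whose quadratic form is $-(\beta,\beta)/2m$.

The tensor product of these two algebras is graded by $D\times Q/K$, and $V$ is its part supported on the graph of $\iota$. By (a), the total quadratic form vanishes on this subgroup. An abelian $3$-cocycle with trivial quadratic form is a coboundary. After rescaling the products between graded pieces by nonzero constants, $V$ is therefore a vertex algebra.
\end{proof}

Write $Y(u,z)=\sum u_{(k)}z^{-k-1}$. If $(b_\mu)$ and $(b^\mu)$ are dual bases of $\hh$, the Virasoro operators of $V$ for $k\ne0$ are
\begin{equation}\label{eq:virasoro}
 L_k=L_k^W+\frac1{2m}\sum_{s\in\Z}\sum_\mu b_\mu(s)b^\mu(k-s),
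 \qquad [a(s),L_k]=s\,a(s+k).
\end{equation}

\subsection{The Chevalley generators}
The quotient $\mathfrak a=V/L_{-1}V$ is a Lie algebra under $[u,v]=u_{(0)}v$ \cite{Bo86}. We identify $a\in\hh$ with $a(-1)\one$. Since $(L_{-1}v)_{(0)}=0$, while $a(0)\ne0$ for $a\ne0$, this embeds $\hh$ in $\mathfrak a$. As $W_1=0$, the weight-one subspace of $V_0$ is exactly $\hh$.

We have $\theta(\pm\iota\alpha_i)=-1/m+\Z$. By Lemma \ref{lem:low}, we may choose nonzero vectors $u_i^\pm\in W(\pm\iota\alpha_i)$ of the lowest weight $1-1/m$. Set
\[
 e_i=u_i^+\otimes e^{\alpha_i},\qquad f_i=u_i^-\otimes e^{-\alpha_i}.
\]
These vectors have weight $(1-1/m)+1/m=1$, the lowest weight in $V_{\pm\alpha_i}$. They are therefore killed by $L_k$ and $a(k)$ for all $k\ge1$. The commutator formula gives
\begin{equation}\label{eq:primary}
 [a(k),Y(e_i,z)]=(a,\alpha_i)z^kY(e_i,z),\qquad [L_k,(e_i)_{(0)}]=0\qquad(k\in\Z).
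\end{equation}

\begin{proposition}\label{prop:relations}
After rescaling the $f_i$, the relations \eqref{eq:chevalley} hold in $\mathfrak a$.
\end{proposition}
\begin{proof}
The relations involving $\hh$ hold because $a(0)$ acts on $V_\beta$ by $(a,\beta)$.

Let $i\ne j$ and $\beta=\alpha_i-\alpha_j$. The vector $(e_i)_{(0)}f_j$ has weight one and lies in $V_\beta$. The lowest weight of $\pi_\beta$ is $(2-A_{ij})/m\ge2/m$. If $\iota\beta\ne0$, all weights of $V_\beta$ are at least $1+1/m$ by Lemma \ref{lem:low}. If $\iota\beta=0$, then $(2-A_{ij})/m$ is an integer by (a), and it is not $1$ by (b). So all weights of $V_\beta$ are at least $2$. In both cases $(e_i)_{(0)}f_j=0$.

Now let $i=j$, and put $\gamma=\iota\alpha_i$. The intertwining operators from $W(\gamma)\times W(-\gamma)$ to $W$ form a one-dimensional space. It is spanned by the operator obtained from the module structure of $W(\gamma)$ by skew-symmetry and transposition \cite[Sections 5.4--5.5]{FHL}. On lowest weight vectors, the vacuum coefficient of this operator is a nonzero multiple of the canonical pairing. That pairing is nondegenerate, and both lowest weight spaces are one-dimensional. Hence
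\[
 Y(e_i,z)f_i=\lambda z^{-2}\one+O(z^{-1}),\qquad\lambda\ne0.
\]
Rescale $f_i$ so that $\lambda=m$. The vector $\xi=(e_i)_{(0)}f_i$ has weight one in $V_0$, so it lies in $\hh$. For $a\in\hh$, equation \eqref{eq:primary} gives
\[
 m(a,\xi)\one=a(1)\xi=(a,\alpha_i)(e_i)_{(1)}f_i=m(a,\alpha_i)\one.
\]
Therefore $\xi=\alpha_i$.
\end{proof}

\section{The longitudinal bound}\label{sec:longitudinal}
Fix a positive root $\alpha$ and a level $\ell$ of $\alpha$. By Lemma \ref{lem:quotient} and Proposition \ref{prop:relations}, it suffices to bound the span of the brackets \eqref{eq:brackets} in $\mathfrak a$. We place them in a subspace cut out by two families of constraints, and then count that subspace exactly.

\subsection{The constraints coming from the level}
The operators $a(k)$, with $a\in\hh$ and $k\ge1$, commute and generate a polynomial algebra $R$. If $\ell=d_j$ is finite, write $\varpi=\varpi_j$, and let $I$ be the kernel of
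\begin{equation}\label{eq:powersums}
 \C[\varpi(1),\varpi(2),\dots]\longrightarrow\C[z_1,\dots,z_\ell],\qquad
 \varpi(k)\longmapsto z_1^k+\dots+z_\ell^k.
\end{equation}
The image is the ring of symmetric polynomials, with Hilbert series $\prod_{k=1}^\ell(1-q^k)^{-1}$. If $\ell=\infty$, put $I=0$. Define
\[
 S=\{v\in V_\alpha:Iv=0\},\qquad
 \mathcal P=\{v\in S:L_kv=0\text{ for all }k\ge1\}.
\]
Both spaces are graded by weight. Let $\mathcal P^h$ be the part of $\mathcal P$ of weight $h$.

\begin{lemma}\label{lem:inside}
Each bracket \eqref{eq:brackets} is represented by a vector of $\mathcal P^1$.
\end{lemma}
\begin{proof}
The bracket is represented by $v=(e_{i_1})_{(0)}\cdots(e_{i_{s-1}})_{(0)}e_{i_s}$. By the second identity in \eqref{eq:primary}, this vector has weight one and is killed by $L_k$ for $k\ge1$.

Suppose that $\ell$ is finite. The vector $v$ is a coefficient of the formal series
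\[
 \Psi=Y(e_{i_1},z_1)\cdots Y(e_{i_s},z_s)\one.
\]
By the first identity in \eqref{eq:primary}, the operator $\varpi(k)$ with $k\ge1$ multiplies $\Psi$ by $\sum z_t^k$, where the sum runs over the indices $t$ with $i_t=j$. There are exactly $\ell$ such indices. Hence $I\Psi=0$, and so $Iv=0$.
\end{proof}

\begin{lemma}\label{lem:stable}
The space $S$ is stable under $L_k$ for $k\ge-1$. Moreover, $L_{-1}$ maps $\mathcal P^0$ injectively into $\mathcal P^1$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $\ell$ is finite. Let $\rho$ be a polynomial in the $\varpi(s)$, $s\ge1$. On $V_\alpha$ we have $[\rho,L_k]=\partial_k\rho$, where $\partial_k$ is the derivation $\varpi(s)\mapsto s\,\varpi(s+k)$ and $\varpi(0)$ is read as the scalar $\ell$. Under \eqref{eq:powersums}, this derivation corresponds to the vector field $\sum_tz_t^{k+1}\partial/\partial z_t$. Thus $\partial_kI\subseteq I$, and $S$ is stable.

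For $v\in\mathcal P^0$ and $k\ge1$ we have $L_kL_{-1}v=(k+1)L_{k-1}v=0$. Hence $L_{-1}v\in\mathcal P^1$.

Finally, suppose that $L_{-1}v=0$. Then $Y(v,z)$ is constant, and skew-symmetry gives $a(0)v=0$ for all $a\in\hh$. Since $\alpha\ne0$, this forces $v=0$.
\end{proof}

\subsection{Counting primary vectors}
The next lemma says that the Virasoro constraints remain independent after restriction to $S$. This is where the null vector of Lemma \ref{lem:null} is used.

\begin{lemma}\label{lem:count}
We have
\[
 \ch\mathcal P(q)=q^{(\alpha,\alpha)/2m}\,\ch W(\iota\alpha)(q)\;P(q)^{r-2}\prod_{k=1}^{\ell}(1-q^k)^{-1}.
\]
\end{lemma}
\begin{proof}
We work with graded duals. Write $M=W(\iota\alpha)^*$, and let $\langle\alpha|$ be the functional on $\pi_\alpha$ that extracts the coefficient of $e^\alpha$. The pairing $(\rho,v)\mapsto\langle\alpha|\rho v$ identifies $\pi_\alpha^*$ with $R$. Therefore
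\[
 V_\alpha^*=M\otimes R,\qquad S^*=M\otimes R/IR,\qquad
 \mathcal P^*=S^*\Big/\sum_{k\ge1}S^*L_k,
\]
where $L_k$ acts on functionals from the right.

The functional $\langle\alpha|$ kills the image of every creation operator. So for $k\ge1$, equation \eqref{eq:virasoro} gives
\begin{equation}\label{eq:dualaction}
 (w\otimes\rho)L_k=wL_k^W\otimes\rho
 +w\otimes\Bigl(\frac1m\alpha(k)\rho+\partial_k\rho
 +\frac1{2m}\sum_{s=1}^{k-1}\sum_\mu b_\mu(s)b^\mu(k-s)\rho\Bigr).
\end{equation}
Here $\partial_k$ is the derivation $a(s)\mapsto s\,a(s+k)$ of $R$.

Choose $\nu$ as in Lemma \ref{lem:null}, so that $\hh=\C\alpha\oplus\nu^\perp$. Let $R'\subset R$ be generated by the $a(k)$ with $a\in\nu^\perp$. It is stable under the $\partial_k$. It contains $I$, because $\varpi\in\nu^\perp$ when $\ell$ is finite. Hence
\[
 S^*=\C[\alpha(1),\alpha(2),\dots]\otimes Z,\qquad Z=M\otimes R'/IR'.
\]
In the decomposition $\hh=\C\alpha\oplus\nu^\perp$, the coefficient of $\alpha\otimes\alpha$ in $\sum_\mu b_\mu\otimes b^\mu$ is $(\nu,\nu)/(\nu,\alpha)^2=0$. So each term of the double sum in \eqref{eq:dualaction} brings in at most one new factor $\alpha(s)$, and then $s<k$.

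Give $\alpha(k_1)\cdots\alpha(k_t)\otimes Z$ the bidegree $(k_1+\dots+k_t,\,t)$, and order bidegrees lexicographically. The terms of \eqref{eq:dualaction} change the bidegree as follows:
\begin{itemize}
\item multiplication by $\alpha(k)/m$ adds $(k,1)$;
\item the derivation $\partial_k$ adds $(k,0)$ or $(0,0)$;
\item the double sum adds $(s,1)$ with $s<k$, or $(0,0)$;
\item the operator $L_k^W$ adds $(0,0)$.
\end{itemize}
The first change is strictly the largest. By induction on $t$, for $y\in Z$,
\[
 yL_{k_1}\cdots L_{k_t}=m^{-t}\alpha(k_1)\cdots\alpha(k_t)\,y+\text{terms of smaller bidegree}.
\]

Let $y$ run through a homogeneous basis of $Z$, and let $k_1\ge\dots\ge k_t\ge1$ with $t\ge0$. By triangularity in each weight, these vectors form a basis of $S^*$. By the PBW theorem, $S^*$ is thus a free module on $Z$ over the enveloping algebra of $\bigoplus_{k\ge1}\C L_k$. It follows that $\mathcal P^*\cong Z$.

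Finally, $\nu^\perp$ has dimension $r-1$. If $\ell$ is finite, the direction $\varpi$ contributes $\prod_{k=1}^\ell(1-q^k)^{-1}$ to the Hilbert series of $R'/IR'$, and each of the other $r-2$ directions contributes $P(q)$. If $\ell=\infty$, all $r-1$ directions contribute $P(q)$. This gives the stated character.
\end{proof}

\subsection{The general inequality}

\begin{theorem}\label{thm:general}
Let $W$ be a dressing of order $m$, with series $F$ and $G$, and let $\iota:Q\to D$ be compatible. For every positive root $\alpha$ and every level $\ell$ of $\alpha$,
\[
 \dim g_\alpha\le[x^N]\;P(x^m)^{r-2}C_\ell(x^m)\Bigl(F(x)+\delta_{\iota\alpha,0}\,x^{1-m}G(x^m)\Bigr).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:quotient}, Proposition \ref{prop:relations} and Lemma \ref{lem:inside}, $\dim g_\alpha$ is at most the dimension of the image of $\mathcal P^1$ in $V/L_{-1}V$. The subspace $L_{-1}\mathcal P^0$ maps to zero. Lemmas \ref{lem:stable} and \ref{lem:count} therefore give
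\begin{align*}
 \dim g_\alpha&\le\dim\mathcal P^1-\dim\mathcal P^0=[q^1]\,(1-q)\ch\mathcal P(q)\\
 &=\bigl[q^{1-(\alpha,\alpha)/2m}\bigr]\;\ch W(\iota\alpha)(q)\,P(q)^{r-2}C_\ell(q).
\end{align*}
Put $q=x^m$. The exponent to be extracted becomes $N+m-1$, and $(N+m-1)/m\in\theta(\iota\alpha)$ by Definition \ref{def:compatible}(a). The factor $P(q)^{r-2}C_\ell(q)$ is a series in $x^m$. So when we substitute \eqref{eq:character}, dropping the projection $(\cdot)_{\iota\alpha}$ does not change this coefficient. Dividing by $x^{m-1}$ finishes the proof.
\end{proof}

\section{Reduction modulo $m$}\label{sec:remainder}
It remains to construct compatible maps. Condition (a) of Definition \ref{def:compatible} says that $\iota$ carries the quadratic form $(\beta,\beta)/2$ on $Q/mQ$ to $\phi=-m\theta$. The former has determinant $\det A$.

\subsection{Existence of compatible maps}

\begin{lemma}\label{lem:exist}
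Let $W$ be the dressing of Theorem \ref{thm:moller}, and let $A$ have rank $n+2$. A compatible map exists in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $m$ is odd and $-\det A$ is a nonzero square modulo $m$.
\item $m$ is odd, $m$ divides $\det A$, and no two columns of $A$ are congruent modulo $m$.
\item $m=2$ and $Q$ embeds in $\II_{9,1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For odd $m$, nondegenerate quadratic spaces over $\F_m$ are classified by their dimension and the square class of their determinant. In case (i), Lemma \ref{lem:type} thus gives an isometry $Q/mQ\cong D$. Condition (b) holds because $\alpha_i-\alpha_j\notin mQ$ for $i\ne j$.

In case (ii), the quotient of $Q/mQ$ by its radical is nondegenerate of dimension less than $n+2$. It extends to a space of dimension $n+2$ with any prescribed determinant class, so it embeds in $D$. For the resulting map, $\iota\alpha_i=\iota\alpha_j$ means that columns $i$ and $j$ of $A$ are congruent. Hence (b) holds.

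In case (iii), the reduction of $\II_{9,1}=E_8\oplus\II_{1,1}$ modulo $2$ is a sum of five hyperbolic planes, so it is isometric to $D$. Let $\iota$ be the composite $Q\to\II_{9,1}\to D$. If $A_{ij}=0$, then $\alpha_i-\alpha_j$ has norm $4$. All norms in $2\II_{9,1}$ are divisible by $8$, so (b) holds.
\end{proof}

The symmetric hyperbolic matrices of the ranks in \eqref{eq:pairs} are listed in Table \ref{tab:hyperbolic}, following the classification in \cite{CCC}. In rank three we record the three edge multiplicities of the diagram. The symbols $K_4$, $K_{2,3}$ and $K_{1,5}$ denote complete and complete bipartite graphs.

\begin{table}[ht]
\centering
\begin{tabular}{@{}rrll@{}}
\toprule
Rank & $m$ & Diagrams & $-\det A$\\
\midrule
3 & 23 & $(2,1,0),\ (2,2,0),\ (2,1,1),\ (2,2,1),\ (2,2,2)$ & $2,\ 8,\ 8,\ 18,\ 32$\\
4 & 11 & $A_2^{++}$, $K_4$ minus an edge, $K_4$ & $3,\ 12,\ 27$\\
5 & 7 & $A_3^{++},\ K_{2,3}$ & $4,\ 16$\\
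6 & 5 & $D_4^{++},\ K_{1,5},\ A_4^{++}$ & $4,\ 16,\ 5$\\
8 & 3 & $A_6^{++},\ D_6^{++},\ E_6^{++}$ & $7,\ 4,\ 3$\\
10 & 2 & $E_8^{++},\ D_8^{++}$ & $1,\ 4$\\
\bottomrule
\end{tabular}
\caption{The hyperbolic algebras covered by Theorem \ref{thm:main}.}
\label{tab:hyperbolic}
\end{table}

We have $2\equiv5^2\pmod{23}$ and $3\equiv5^2\pmod{11}$. So case (i) of Lemma \ref{lem:exist} applies to every entry with $m$ odd, except for $A_4^{++}$ and $E_6^{++}$.

These two fall under case (ii). Congruence of columns $i$ and $j$ would force $A_{ij}\equiv2\pmod m$. This is impossible for $A_4^{++}$ with $m=5$. For $E_6^{++}$ with $m=3$ it makes $i$ and $j$ adjacent. The diagram is a tree, so some third node is joined to exactly one of them, and the columns differ there.

In rank ten the root lattices are $E_8\oplus\II_{1,1}$ and its sublattice $D_8\oplus\II_{1,1}$, so case (iii) applies.

\subsection{Proofs of the theorems}

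\begin{proof}[Proof of Theorem \ref{thm:main}]
We have just found a compatible map in every case. Apply Theorem \ref{thm:general} with $r-2=n$ and the series \eqref{eq:leech}. Then
\[
 P(x^m)^nF(x)=P(x)^n,\qquad P(x^m)^nG(x^m)=P(x^{m^2})^n.
\]
By \eqref{eq:kernel} we have $\delta_{\iota\alpha,0}\le\varepsilon(\alpha)$. The series multiplying $\delta_{\iota\alpha,0}$ has nonnegative coefficients, so \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allranks}]
Take $W=\C$ and $m=1$. The zero map is compatible, since $Q$ is even and $2-A_{ij}$ is never $1$. Apply Theorem \ref{thm:general} with $F=1$ and $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
The form $u^2-auv+v^2$ on $Q/mQ$ has discriminant $a^2-4$, a nonzero square. It is therefore a hyperbolic plane, and so is the form $-m\theta$ of the Monster dressing. An isometry between the two gives a compatible map with kernel $mQ$, and $\delta_{\iota\alpha,0}=\varepsilon(\alpha)$. Apply Theorem \ref{thm:general} with $r=2$, $\ell=\infty$ and the series \eqref{eq:monster}.
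\end{proof}

\section{Sharpness and growth}\label{sec:sharp}

\subsection{The algebra $E_{10}$}

\begin{proof}[Proof of Corollary \ref{cor:E10}]
The lattice $Q$ is unimodular, so $\varepsilon(\alpha)=1$ exactly when $\alpha\in2Q$. The inequality is Theorem \ref{thm:main} with $\ell=\infty$. The expansion follows from
\begin{gather*}
 P(x)^8=1+8x+44x^2+192x^3+726x^4+2464x^5+7704x^6+22528x^7+\cdots,\\
 C_\infty(x^2)=1+x^4+x^6+2x^8+\cdots.
\end{gather*}
Roots of level one attain the bound for $N\le3$. For $N=4,5,6$, roots outside $2Q$ with multiplicities $727$, $2472$ and $7749$ appear in \cite[Table 3]{BGN}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lrrrrrr@{}}
\toprule
$(\alpha,\alpha)$ & $-2$ & $-4$ & $-6$ & $-8$ & $-10$ & $-12$\\
\midrule
Frenkel's conjecture \eqref{eq:frenkel} & 44 & 192 & 726 & 2464 & 7704 & 22528\\
A multiplicity that occurs \cite{BGN} & 44 & 192 & 727 & 2472 & 7749 & 22725\\
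Corollary \ref{cor:E10} & 44 & 192 & 727 & 2472 & 7749 & 22728\\
Borcherds' bound \eqref{eq:borcherds} & 45 & 201 & 780 & 2718 & 8730 & 26226\\
\bottomrule
\end{tabular}
\caption{Bounds and root multiplicities for $E_{10}$.}
\label{tab:E10}
\end{table}

Table \ref{tab:E10} compares the three bounds. The dependence on the level is also visible in known formulas. At level one our bound is the exact value $p_8(N)$. At level two, for $\alpha\notin2Q$, it has generating function $P(x)^8(1+x^4+x^8+\cdots)$. The exact level-two series of \cite{KMW} is $P(x)^8(1+x^4-x^6+\cdots)$.

\subsection{Frenkel's inequality for small norms}

\begin{corollary}\label{cor:small}
For the algebras of Theorem \ref{thm:main}, inequality \eqref{eq:frenkel} holds for all roots with $N<2m$, except possibly those with $N=m+1$ and $\varepsilon(\alpha)=1$. The exception does not arise unless $m$ divides $\det A$.
\end{corollary}
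\begin{proof}
Real roots have $N=0$ and multiplicity one, so let $1\le N<2m$. Both $C_\infty(x^m)$ and $C_\infty(x^m)P(x^{m^2})^n$ are series in $x^m$ of the form $1+O(x^{2m})$. Hence the first term of \eqref{eq:main} contributes $p_n(N)$, and the second can contribute only if $N+m-1=2m$. If $m\nmid\det A$ and $\varepsilon(\alpha)=1$, then $\alpha\in mQ$. In that case $N\equiv1\pmod{m^2}$, so $N\ne m+1$.
\end{proof}

For $E_{10}$ the range $N<2m$ is best possible.

\subsection{Growth rates}

\begin{corollary}\label{cor:growth}
Every root of an algebra in Theorem \ref{thm:main} satisfies
\[
 \dim g_\alpha\le2\exp\Bigl(2\pi\sqrt{(n+1/m)(N+m)/6}\Bigr).
\]
\end{corollary}
\begin{proof}
Suppose that $H$ has nonnegative coefficients and that $\log H(e^{-t})\le c\pi^2/(6t)$ for all $t>0$. Minimizing $e^{tk}H(e^{-t})$ over $t$ gives $[x^k]H\le\exp(2\pi\sqrt{ck/6})$. The series $P$ satisfies the hypothesis with $c=1$, and $C_\infty$ is coefficientwise at most $P$. So the two terms of \eqref{eq:main} satisfy it with $c=n+1/m$ and $c=1/m+n/m^2$, at $k=N$ and $k=N+m-1$ respectively.
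\end{proof}

Let $c(g)$ be the infimum of the numbers $c$ such that $\log\dim g_\alpha\le2\pi\sqrt{cN/6}+O(1)$ for all roots. Frenkel's conjecture would give $c(g)\le n$. Borcherds' bound gives $c(g)\le n+1$, and Niemann's series has growth constant $n+n/m$. For $X_n^{++}$, the roots of level one force $c(g)\ge n$. Hence every overextended algebra in Table \ref{tab:hyperbolic} satisfies
\[
 n\le c(g)\le n+\frac1m,\qquad\text{and in particular}\qquad 8\le c(E_{10})\le\frac{17}2.
\]

\begin{remark}
In Theorem \ref{thm:ranktwo}, the symmetry $\tau\mapsto-1/(m\tau)$ gives $\log T(e^{-t})\sim4\pi^2/(mt)$ as $t\to0$. The same argument then yields $c(g)\le25/m$, whereas Borcherds' bound gives $c(g)\le1$. For $a=3$ we may take $m=71$, since $5\equiv17^2\pmod{71}$. The root $4\alpha_1+5\alpha_2$ has $N=20$ and multiplicity $9$ \cite[Section 2]{CFL}. Theorem \ref{thm:ranktwo} bounds this by $17$, and \eqref{eq:borcherds} bounds it by $137$.
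\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BGN} O. B\"arwald, R. W. Gebert and H. Nicolai, \emph{On the imaginary simple roots of the Borcherds algebra $\mathfrak g_{\II_{9,1}}$}, Nuclear Phys. B 510 (1998); arXiv:hep-th/9705144.

\bibitem{Bo86} R. E. Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Natl. Acad. Sci. USA 83 (1986), 3068--3071.

\bibitem{Bo92} R. E. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. 109 (1992), 405--444.

\bibitem{Brower} R. C. Brower, \emph{Spectrum-generating algebra and no-ghost theorem for the dual model}, Phys. Rev. D 6 (1972), 1655--1662.

\bibitem{CCC} L. Carbone, S. Chung, L. Cobbs, R. McRae, D. Nandi, Y. Naqvi and D. Penta, \emph{Classification of hyperbolic Dynkin diagrams, root lengths and Weyl group orbits}, J. Phys. A 43 (2010), 155209.

\bibitem{CFL} L. Carbone, W. Freyn and K.-H. Lee, \emph{Dimensions of imaginary root spaces of hyperbolic Kac--Moody algebras}, Contemp. Math. 623 (2014); arXiv:1305.3318.

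\bibitem{Carnahan} S. Carnahan, \emph{Generalized moonshine IV: monstrous Lie algebras}, arXiv:1208.6254.

\bibitem{CN} J. H. Conway and S. P. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. 11 (1979), 308--339.

\bibitem{DHN} T. Damour, M. Henneaux and H. Nicolai, \emph{$E_{10}$ and a small tension expansion of M theory}, Phys. Rev. Lett. 89 (2002), 221601.

\bibitem{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and Relative Vertex Operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem{EMS} J. van Ekeren, S. M\"oller and N. R. Scheithauer, \emph{Construction and classification of holomorphic vertex operator algebras}, J. Reine Angew. Math. 759 (2020), 61--99.

\bibitem{FF} A. J. Feingold and I. B. Frenkel, \emph{A hyperbolic Kac--Moody algebra and the theory of Siegel modular forms of genus 2}, Math. Ann. 263 (1983), 87--144.

\bibitem{F85} I. B. Frenkel, \emph{Representations of Kac--Moody algebras and dual resonance models}, Lectures in Appl. Math. 21, Amer. Math. Soc., 1985, 325--353.

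\bibitem{FHL} I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. 104 (1993), no. 494.

\bibitem{Gepner} D. Gepner, \emph{New conformal field theories associated with Lie algebras and their partition functions}, Nuclear Phys. B 290 (1987), 10--24.

\bibitem{GT} P. Goddard and C. B. Thorn, \emph{Compatibility of the dual Pomeron with unitarity and the absence of ghosts in the dual resonance model}, Phys. Lett. B 40 (1972), 235--238.

\bibitem{HS} G. H\"ohn and N. R. Scheithauer, \emph{A natural construction of Borcherds' fake baby monster Lie algebra}, Amer. J. Math. 125 (2003), 655--667.

\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KMW} V. G. Kac, R. V. Moody and M. Wakimoto, \emph{On $E_{10}$}, in Differential Geometrical Methods in Theoretical Physics, Kluwer, 1988, 109--128.

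\bibitem{KLL} S.-J. Kang, K.-H. Lee and K. Lee, \emph{A combinatorial approach to root multiplicities of rank 2 hyperbolic Kac--Moody algebras}, arXiv:1501.02026.

\bibitem{Lam} C. H. Lam, \emph{Cyclic orbifolds of lattice vertex operator algebras having group-like fusions}, Lett. Math. Phys. 110 (2020), 1081--1112.

\bibitem{Legros} G. B. Legros, \emph{A proof of Frenkel's bound for the hyperbolic Kac--Moody Lie algebra $A_1^{++}$}, arXiv:2609.35325.

\bibitem{LW} J. Lepowsky and R. L. Wilson, \emph{The structure of standard modules, I}, Invent. Math. 77 (1984), 199--290.

\bibitem{Moller} S. M\"oller, \emph{Natural construction of ten Borcherds--Kac--Moody algebras associated with elements in $M_{23}$}, Comm. Math. Phys. 383 (2021), 35--70; arXiv:1905.09629.

\bibitem{Niemann} P. Niemann, \emph{Some generalized Kac--Moody algebras with known root multiplicities}, Mem. Amer. Math. Soc. 157 (2002), no. 746.

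\bibitem{FS} A. V. Stoyanovsky and B. L. Feigin, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994), 55--72.

\bibitem{Tingley} P. Tingley, \emph{A quiver variety approach to root multiplicities}, arXiv:1910.04637.

\bibitem{Vis} S. Viswanath, \emph{Embeddings of hyperbolic Kac--Moody algebras into $E_{10}$}, Lett. Math. Phys. 83 (2008), 139--148.

\end{thebibliography}
\end{document}
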